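\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\zi}{Z_{\infty}}
\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\hp}{\widehat{\mathbb{P}}}
\newcommand{\he}{\widehat{\mathbb{E}}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\gl}{\stackrel{\mathrm{def}}{=}}

\begin{document}

\title{\Large\bf A Short Proof of the Log-Type Moment Criterion for
Perpetuities, with an Application to Branching Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent{\footnotesize\textbf{SUMMARY.} Alsmeyer and Iksanov determined when a
perpetuity has a finite moment of logarithmic type, with no assumption on the mean
of the logarithm of the discount factor. We give a short and self-contained proof
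of their theorem. Sufficiency comes from a packing argument for intervals and one
stopping time, necessity from L\'evy's maximal argument and Markov's inequality.
The proof works for every positive nondecreasing weight function with the doubling
property, and it yields the convergence of the series along the way. The criteria
for uniform integrability and for log-type moments of the intrinsic martingale of
a supercritical branching random walk then follow from a single argument.}
\end{quote}

\section{Introduction and results}

The aim of this note is a simpler proof of the main result of Alsmeyer and Iksanov
\cite{AI}, their Theorem 1.2 (all numbers refer to the arXiv version). We state it,
for a somewhat larger class of functions, as Theorem \ref{perp}. Its consequences
for the branching random walk are collected in Theorem \ref{brw}.

\subsection{Perpetuities}

Let $(M_n,Q_n)$, $n\ge 1$, be independent copies of an $\mr^2$-valued random vector
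$(M,Q)$ with
\begin{equation}\label{nonzero}
\mmp\{M=0\}=0\quad\text{and}\quad\mmp\{Q=0\}<1.
\end{equation}
For $n\ge 0$ write $\Pi_n\gl M_1\cdots M_n$, so that $\Pi_0=1$, and
$$ Z_n\ \gl\ \sum_{k=1}^n\Pi_{k-1}Q_k,\qquad
\zi^*\ \gl\ \sum_{k\ge 1}|\Pi_{k-1}Q_k|\ \in\ [0,\infty]. $$
When $Z_n$ has a finite a.s.\ limit, this limit $\zi$ is called a
\emph{perpetuity}. Goldie and Maller \cite{GM} characterized its existence by means
of the functions
$$ A(x)\ \gl\ \me\min\big(\log^-|M|,x\big),\qquad J(x)\ \gl\ \frac{x}{A(x)},
\qquad x>0, $$
which are considered whenever $\mmp\{|M|<1\}>0$. One sets
$J(0)\gl 1/\mmp\{|M|<1\}$.

Call $b:[0,\infty)\to(0,\infty)$ \emph{moderate} if it is nondecreasing and
$\sup_{x\ge 0}b(2x)/b(x)$ is finite. In both theorems below, $b$ is either a
moderate function or, as in \cite{AI}, a measurable and locally bounded function
$[0,\infty)\to[0,\infty)$ that is regularly varying at infinity with positive
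index.

\begin{thm}\label{perp}
Assume \eqref{nonzero}.

\smallskip\noindent
{\rm (a)} If $\Pi_n\to 0$ a.s.\ and
\begin{equation}\label{MQ}
\me b\big(\log^+|M|\big)J\big(\log^+|M|\big)<\infty,\qquad
\me b\big(\log^+|Q|\big)J\big(\log^+|Q|\big)<\infty,
\end{equation}
then $\zi^*<\infty$ a.s., $\me b(\log^+\zi^*)<\infty$ and
\begin{equation}\label{Z}
\me b\big(\log^+|\zi|\big)<\infty.
\end{equation}
{\rm (b)} If $Z_n$ converges a.s.\ to a finite, nondegenerate limit $\zi$ that
satisfies \eqref{Z}, then $\mmp\{|M|<1\}>0$ and \eqref{MQ} holds.
\end{thm}

Results of this kind for $\me\log|M|\in(-\infty,0)$ precede \cite{AI}, see e.g.\
\cite{IR}, and the monograph \cite{Iks16} surveys the subject. The proof in
\cite{AI} starts by replacing $b(\log x)$ and $b(\log x)J(\log x)$ with concave and
subadditive functions. It treats the case $|M|\le 1$ first and reduces the general
case to it through ladder epochs. It also draws on the convergence theorem of
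\cite{GM}, on Erickson's renewal bounds \cite{Er}, on an extension to regularly
varying functions of a moment criterion by Kesten and Maller \cite{KM}, and on
conditional symmetrization inequalities from \cite{AIR}.

None of these steps and results is needed here, and no cases are distinguished.
For part (a), we stop the random walk $\log|\Pi_n|$ when it first exceeds a high
level. The contribution up to that time is controlled by a bound on occupation
times. The remainder is a copy of the whole series which is present only with small
probability, so it can be absorbed. For part (b), we apply one maximal inequality
with two different centering constants, which yields both conditions in \eqref{MQ}
at once. The only result quoted in the proof is the textbook fact that a regularly
varying function of positive index has a monotone equivalent.

Several of the ideas have earlier sources. The absorption step is modelled on
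Hoffmann-J{\o}rgensen's argument \cite{HJ} for sums of independent variables. The
maximal inequality is Grincevi\v{c}ius' version \cite{Gr} of L\'evy's inequality,
which is used with a median as centering constant in \cite{GM} and \cite{AI}. The
origins of our two lemmas are described in Remark \ref{credit}.

\subsection{The branching random walk and its intrinsic martingales}\label{model}

A branching random walk starts with one individual at $0$. Every individual has
children whose displacements from their mother form an independent copy of a given
point process on $\mr$. The number $N$ of children may be infinite, and we assume
$\me N>1$. Denote by $|v|$ the generation and by $x(v)$ the position of an
individual $v$. Fix $\gamma>0$ such that
$m\gl\me\sum_{|v|=1}e^{\gamma x(v)}\in(0,\infty)$, and put
$$ L(v)\ \gl\ m^{-|v|}e^{\gamma x(v)},\qquad W_n\ \gl\ \sum_{|v|=n}L(v). $$
Then $(W_n)_{n\ge 0}$ is a nonnegative martingale with mean one. Let $W$ be its
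a.s.\ limit. In this setting $(M,Q)$ is the vector whose law is given by
\begin{equation}\label{law}
\me h(M,Q)\ =\ \me\sum_{|v|=1}L(v)\,h\big(L(v),W_1\big)
\end{equation}
for Borel functions $h\ge 0$, and $\Pi_n$ and $J$ are defined from it as before.
Thus $0<M\le Q$ a.s., and $Q$ has the law $x\,\mmp\{W_1\in dx\}$. Moreover
$\mmp\{M=1\}<1$, since otherwise $W_1=N$ a.s.\ and hence $\me N=1$.

\begin{thm}\label{brw}
The following assertions are equivalent:

\smallskip\noindent
{\rm (i)} $\Pi_n\to 0$ a.s.\ and $\me W_1b(\log^+W_1)J(\log^+W_1)<\infty$.

\smallskip\noindent
{\rm (ii)} $(W_n)_{n\ge 0}$ is uniformly integrable and $\me Wb(\log^+W)<\infty$.
\end{thm}

The choice $b\equiv 1$ gives Theorem 1.3 of \cite{AI}, which extends the criterion
of Biggins \cite{Big77} and Lyons \cite{Ly}. Regularly varying $b$ gives Theorem
1.4 of \cite{AI}, whose converse part is proved there under uniform integrability
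as well. The passage from perpetuities to $W$ by Lyons' change of measure is due to
Iksanov \cite{Iks04}, and we follow \cite{AI} in using it.

Section \ref{func} lists the elementary properties of $b$ and $J$ that we use, and
Section \ref{aux} contains two lemmas on random walks. Theorem \ref{perp} is proved
in Section \ref{pro} and Theorem \ref{brw} in Section \ref{ui}.

\section{Properties of the functions involved}\label{func}

If $b$ is locally bounded and regularly varying with positive index, then
$1+\sup_{y\le x}b(y)\sim b(x)$ as $x\to\infty$ \cite[Theorem 1.5.3]{BGT}. The
function on the left is moderate, and substituting it for $b$ changes none of the
moment conditions above. \emph{From now on $b$ is therefore moderate.}

We adopt the convention $b(\infty)\gl\infty$, even for bounded $b$, and put
$f(x)\gl b(\log^+x)$. In particular, $\me f(V)<\infty$ includes the statement that
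$V<\infty$ a.s. The letter $C$ stands for finite constants that may change from
line to line.

\begin{itemize}
\item[(P1)] There is $C_b\ge 1$ such that $b(x+y)\le C_b\big(b(x)+b(y)\big)$ for
all $x,y\in[0,\infty]$. Indeed, $b(x+y)\le b(2\max(x,y))$.

\item[(P2)] For fixed $c,d\ge 0$ we have $b(cx+d)\le Cb(x)$, and also
$b(x)\le Ce^x$. Both bounds follow by iterating the doubling inequality, the first
one together with (P1) and $b(x)\ge b(0)>0$.

\item[(P3)] $J$ is moderate, because $1/J(x)=\me\min(x^{-1}\log^-|M|,1)$ is
nonincreasing and $A$ is nondecreasing. Hence (P1) and (P2) also hold for $J$ and
for $bJ$.

\item[(P4)] If $V_1,V_2$ take values in $[0,\infty]$ and
$\mmp\{V_1>2x\}\le C\,\mmp\{V_2>x\}$ for all $x>0$, then $\me f(V_2)<\infty$ implies
$\me f(V_1)<\infty$. Indeed, $\me f(V_1/2)\le C\,\me f(V_2)$ since $f$ is
nondecreasing, and (P2) removes the factor $1/2$.
\end{itemize}

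\section{Auxiliary results}\label{aux}

Put $\xi_n\gl\log|M_n|$ and $S_n\gl\log|\Pi_n|=\xi_1+\cdots+\xi_n$, and let
$$ U(B)\ \gl\ \sum_{n\ge 0}\mmp\{S_n\in B\} $$
be the expected number of visits of this random walk to a Borel set $B$.

\begin{lemma}\label{upper}
If $S_n\to-\infty$ a.s., then $p\gl\mmp\{S_n\le 0\text{ for all }n\}$ is positive
and
$$ U\big([a,a+y]\big)\ \le\ \frac{2}{p}\,J(y)\qquad\text{for all }a\in\mr,\ y>0. $$
\end{lemma}

\begin{proof}
Each of the events $\{S_k\le S_n\text{ for all }k\ge n\}$, $n\ge 0$, has
probability $p$. Almost surely one of them occurs, because the walk attains its
maximum. Hence $p>0$. Now consider the events and intervals
\begin{align*}
B_n\ &\gl\ \big\{a\le S_n\le a+y,\ S_k\le S_{n+1}\text{ for all }k>n\big\},\\
I_n\ &\gl\ \big(S_n-\min(\xi_{n+1}^-,y),\,S_n\big].
\end{align*}
If $B_n$ occurs and $I_n$ is nonempty, then $S_{n+1}$ lies to the left of $I_n$,
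and hence so do $S_k$ and $I_k$ for all $k>n$. The intervals $I_n$ for which $B_n$
occurs are thus disjoint subsets of $(a-y,a+y]$, and therefore
$$ \sum_{n\ge 0}\min(\xi_{n+1}^-,y)\,\1_{B_n}\ \le\ 2y. $$
Since $S_n$, $\xi_{n+1}$ and $(S_k-S_{n+1})_{k>n}$ are independent, the left-hand
side has expectation $U([a,a+y])\,A(y)\,p$.
\end{proof}

\begin{lemma}\label{lower}
Let $(M_n,D_n)$, $n\ge 1$, be independent copies of a vector $(M,D)$ with
$\mmp\{M=0\}=0$ and $\mmp\{|M|<1\}>0$, and put $H\gl\sup_{n\ge 1}|\Pi_{n-1}D_n|$.
Then
$$ \me f(H)<\infty\quad\Rightarrow\quad
\me b\big(\log^+|D|\big)J\big(\log^+|D|\big)<\infty. $$
\end{lemma}

\begin{proof}
As $H<\infty$ a.s., we can fix $t>0$ with $\mmp\{H>e^t\}\le 1/4$. Let $H_0\gl 0$
and $H_n\gl\max_{1\le k\le n}|\Pi_{k-1}D_k|$. For $y>0$, Markov's inequality gives
$$ \mmp\{S_n\le -y\}\ \le\ \mmp\Big\{\sum_{k=1}^n\min(\xi_k^-,y)\ge y\Big\}
\ \le\ \frac{n}{J(y)}. $$
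So $\mmp\{H_n\le e^t,\,S_n>-y\}\ge 1/2$ whenever $0\le n\le J(y)/4$, and thus
\begin{equation}\label{count}
\sum_{n\ge 0}\mmp\{H_n\le e^t,\ S_n>-y\}\ \ge\ \frac{J(y)}{8}.
\end{equation}
Put $\eta_n\gl\frac12\log^+|D_n|$ and
$E_n\gl\{H_n\le e^t,\ S_n>-\eta_{n+1},\ \eta_{n+1}>t\}$. On $E_n$ we have
$$ H_n\ \le\ e^t\ <\ e^{\eta_{n+1}}\ <\ |\Pi_nD_{n+1}|\ \le\ H_{n+1}\ \le\ H. $$
Hence the $E_n$ are disjoint, and $f(H)\ge b(\eta_{n+1})$ on $E_n$. Since
$\eta_{n+1}$ is independent of $(H_n,S_n)$, inequality \eqref{count} yields
$$ \me f(H)\ \ge\ \sum_{n\ge 0}\me b(\eta_{n+1})\1_{E_n}
\ \ge\ \frac18\,\me b(\eta_1)J(\eta_1)\1_{\{\eta_1>t\}}. $$
The assertion follows from (P2) for $bJ$.
\end{proof}

\begin{rem}\label{credit}\rm
For steps of one sign, Lemma \ref{upper} is Erickson's upper bound
\cite[Lemma 1]{Er}. The general bound is not new either, since it can be derived
from that case by means of ladder heights, cf.\ \cite[Theorem VIII.2.2]{As} and
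\cite[Section 2]{DFK}. We have not seen the packing proof elsewhere. Lemma
\ref{lower} corresponds to Lemma 3.4 of \cite{AI}, from which we have taken the
decomposition according to the first large term. Markov's inequality replaces the
argument with Wald's identity used there, and $|M|\le 1$ need not be assumed.
\end{rem}

\section{Proof of Theorem \ref{perp}}\label{pro}

Put $\zeta_n\gl\log^+\max(|M_n|,|Q_n|)$ and $\zeta\gl\log^+\max(|M|,|Q|)$. As $bJ$
is nondecreasing, \eqref{MQ} is equivalent to
\begin{equation}\label{zeta}
\me b(\zeta)J(\zeta)<\infty.
\end{equation}

\noindent\emph{Sufficiency.}
Since $S_n\to-\infty$ a.s., we can choose $K>0$ so large that the stopping time
$\tau\gl\inf\{n\ge 1:S_n>K\}$ satisfies
\begin{equation}\label{small}
C_b\,\mmp\{\tau<\infty\}\ \le\ 1/2.
\end{equation}
Define
$$ G\ \gl\ \sum_{n\ge 0}e^{S_n/2}\1_{\{S_n\le K\}},\qquad
Y\ \gl\ \sup\big\{S_n/2+\zeta_{n+1}:\ n\ge 0,\ S_n\le K\big\}. $$
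The terms with $n=0$ show that $G\ge 1$ and $Y\ge 0$. By Lemma \ref{upper},
$$ \me G\ \le\ \sum_{j\ge 0}e^{(K-j)/2}\,U\big([K-j-1,K-j]\big)\ <\ \infty. $$
Only the indices $n$ with $-2\zeta_{n+1}\le S_n\le K$ matter for $Y$, and
$\zeta_{n+1}$ is independent of $S_n$. Lemma \ref{upper}, (P2), (P3) and
\eqref{zeta} therefore give
\begin{align*}
\me b(Y)\ &\le\ \me\sum_{n\ge 0}b(K+\zeta_{n+1})
\1_{\{-2\zeta_{n+1}\le S_n\le K\}}\\
&\le\ \frac2p\,\me b(K+\zeta)J(K+2\zeta)\ <\ \infty.
\end{align*}
(If infinitely many indices contribute, the sum is infinite because $b(0)>0$. So
the first inequality does not presuppose $Y<\infty$.) By (P1) and (P2), the variable
$T\gl Y+\log(2G)$ satisfies
$$ \me b(T)\ \le\ C\big(\me b(Y)+\me G\big)\ <\ \infty. $$

For $n<\tau$, both $|\Pi_nQ_{n+1}|$ and $|\Pi_{n+1}|$ are at most
$e^{S_n+\zeta_{n+1}}\le e^Ye^{S_n/2}$. Hence
$\sum_{n<\tau}|\Pi_nQ_{n+1}|\le e^YG$, and $|\Pi_\tau|\le e^YG$ if $\tau<\infty$.
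Splitting the series at $\tau$, we obtain
$$ \zi^*\ \le\ e^YG\,\big(1+Z'\1_{\{\tau<\infty\}}\big),\qquad
Z'\ \gl\ \sum_{k>\tau}|M_{\tau+1}\cdots M_{k-1}Q_k|. $$
In terms of $X\gl\log(1+\zi^*)$ and $X'\gl\log(1+Z')$, this implies
$$ X\ \le\ T+X'\1_{\{\tau<\infty\}}. $$
Given $\tau<\infty$, the variable $X'$ has the same law on $[0,\infty]$ as $X$. For
$0<r<\infty$ put $b_r\gl\min(b,r)$. Then (P1) gives
$b_r(X)\le C_b\,b(T)+C_b\,b_r(X')\1_{\{\tau<\infty\}}$, and so, by \eqref{small},
$$ \me b_r(X)\ \le\ C_b\,\me b(T)+\tfrac12\,\me b_r(X). $$
Thus $\me b_r(X)\le 2C_b\,\me b(T)$, and letting $r\to\infty$ shows
$\me b(X)<\infty$. In particular $\zi^*<\infty$ a.s., so that $\zi$ exists. Part (a)
follows because $\log^+|\zi|\le\log^+\zi^*\le X$.

\medskip
\noindent\emph{Necessity.}
If $|M|\ge 1$ a.s., then $|Q_n|\le|Z_n-Z_{n-1}|\to 0$ a.s., which contradicts
\eqref{nonzero}. So $\mmp\{|M|<1\}>0$.

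Since $\zi$ is nondegenerate, there is a nonempty open interval of numbers $z$ with
$$ \kappa\ \gl\ \min\big(\mmp\{\zi\ge z\},\,\mmp\{\zi\le z\}\big)\ >\ 0. $$
Fix such a $z$, and put $Z_n(z)\gl Z_n+\Pi_nz$ and $D_n\gl Q_n+(M_n-1)z$. Then
\begin{equation}\label{ident}
Z_n(z)-Z_{n-1}(z)=\Pi_{n-1}D_n,\qquad
\zi=Z_n(z)+\Pi_n\big(\zi^{(n)}-z\big),
\end{equation}
where $\zi^{(n)}\gl\sum_{k>n}M_{n+1}\cdots M_{k-1}Q_k$ is a copy of $\zi$ that is
independent of $(M_k,Q_k)_{k\le n}$. Conditionally on these $n$ vectors, the product
of $Z_n(z)$ and $\Pi_n(\zi^{(n)}-z)$ is nonnegative with probability at least
$\kappa$, and in that case $|\zi|\ge|Z_n(z)|$. For $x>0$ and
$\nu\gl\inf\{n\ge 0:|Z_n(z)|>x\}$, it follows that
\begin{align*}
\mmp\{|\zi|>x\}\ &\ge\ \sum_{n\ge 0}\mmp\{\nu=n,\ |\zi|\ge|Z_n(z)|\}\\
&\ge\ \kappa\,\mmp\{\nu<\infty\}
\ \ge\ \kappa\,\mmp\Big\{\sup_{n\ge 1}|\Pi_{n-1}D_n|>2x\Big\},
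\end{align*}
where the last step uses the first identity in \eqref{ident}. By \eqref{Z}, (P4)
and Lemma \ref{lower}, the variable $D(z)\gl Q+(M-1)z$ satisfies
$$ \me b\big(\log^+|D(z)|\big)J\big(\log^+|D(z)|\big)<\infty. $$
Apply this to two different values $z_1,z_2$. Both $M-1$ and $Q$ are linear
combinations of $D(z_1)$ and $D(z_2)$ with constant coefficients, so
$$ \zeta\ \le\ C+\log^+|D(z_1)|+\log^+|D(z_2)|. $$
Now \eqref{zeta} follows from (P1) for $bJ$.\hfill$\square$

\section{Size-biasing and the result for $W_n$}\label{ui}

\subsection{The spinal decomposition}

We return to the setting of Subsection \ref{model} and quote the change of measure
from \cite{Ly}, see also \cite[Section 12]{BK}. There is a law $\hp$ of a branching
population with a distinguished line of descent $v_0,v_1,\ldots$, called the spine,
which has the following properties.
\begin{itemize}
\item[(S1)] If the spine is ignored, the law of the first $n$ generations under
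$\hp$ has density $W_n$ with respect to their law under $\mmp$.
\item[(S2)] Let $M_n\gl L(v_n)/L(v_{n-1})$, and let $Q_n$ be the sum of
$L(u)/L(v_{n-1})$ over all children $u$ of $v_{n-1}$. Under $\hp$, the vectors
$(M_n,Q_n)$ are i.i.d.\ with the law \eqref{law}.
\item[(S3)] Let $\mathcal{A}$ be the $\sigma$-field generated by the spine and the
positions of all children of its members. Given $\mathcal{A}$, those children that
are not on the spine start independent copies of the original branching random
walk.
\end{itemize}
Note that $\Pi_n=L(v_n)$, and that $\Pi_{n-1}Q_n$ is the total weight of the
children of $v_{n-1}$. Since $Q$ has the law $x\,\mmp\{W_1\in dx\}$, the moment
condition in (i) is the condition on $Q$ in \eqref{MQ}.

\subsection{Proof of Theorem \ref{brw}}

\emph{Sufficiency.} Assume (i). As $0<M\le Q$, both conditions in \eqref{MQ} hold,
and Theorem \ref{perp} gives $0<\zi<\infty$ $\hp$-a.s.\ and $\he f(\zi)<\infty$.
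Sort generation $n\ge 1$ according to the last ancestor on the spine. Then (S3)
yields
$$ \he(W_n\,|\,\mathcal{A})\ =\ \Pi_n+\sum_{k=1}^n\Pi_{k-1}(Q_k-M_k)\ \le\ \zi. $$
Since $\zi$ is $\mathcal{A}$-measurable, $V_n\gl W_n/\zi$ satisfies
$\he V_n\le 1$. By (S1), for $t>0$,
$$ \me W_n\1_{\{W_n>t\}}\ =\ \hp\{\zi V_n>t\}\ \le\ \hp\{\zi>t^{1/2}\}+t^{-1/2}, $$
which proves uniform integrability. Similarly, by (S1), (P1) and (P2),
$$ \me W_nf(W_n)\ =\ \he f(\zi V_n)\ \le\ C\big(\he f(\zi)+1+\he V_n\big), $$
and the right-hand side is bounded in $n$. Finally, (P2) gives
$Wf(W)\le C\liminf_nW_nf(W_n)$ $\mmp$-a.s., so $\me Wf(W)<\infty$ by Fatou's lemma.

\medskip
\noindent\emph{Necessity.} Assume (ii). We first bound $W^*\gl\sup_nW_n$ in terms
of $W$, in the spirit of \cite{Big79} and \cite[Lemma 5.4]{AI}. For $t>0$ let
$\nu\gl\inf\{n\ge 0:W_n>t\}$. By (S1) and uniform integrability,
$$ q\ \gl\ \hp\{W^*>t\}\ =\ \sum_{n\ge 0}\me W_n\1_{\{\nu=n\}}
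\ =\ \me W\1_{\{W^*>t\}}. $$
The sum shows that $t\,\mmp\{W^*>t\}\le q$. The last expression then gives
$$ q\ \le\ \me W\1_{\{W>t/2\}}+\frac t2\,\mmp\{W^*>t\}
\ \le\ \me W\1_{\{W>t/2\}}+\frac q2, $$
that is, $\hp\{W^*>t\}\le 2\,\me W\1_{\{W>t/2\}}$. Applying (P4) to $W^*$ and a
variable with law $x\,\mmp\{W\in dx\}$, we obtain $\he f(W^*)<\infty$. Moreover,
$$ \Pi_n\ \le\ \Pi_{n-1}Q_n\ \le\ W_n\ \le\ W^*\qquad\hp\text{-a.s.} $$
So the random walk $\log\Pi_n$ is a.s.\ bounded above. Its steps are not a.s.\
zero, and any random walk with these two properties drifts to $-\infty$
\cite[Section XII.2]{Fe}. Hence $\Pi_n\to 0$ a.s. Lemma \ref{lower} with $D=Q$ now
gives the moment condition in (i).\hfill$\square$

\begin{thebibliography}{99}
\bibitem{DFK} Denisov, D., Foss, S. and Korshunov, D. (2004). Tail asymptotics for
the supremum of a random walk when the mean is not finite. \emph{Queueing Syst.}
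\textbf{46}, 15--33.
\end{thebibliography}

\end{document}
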